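# A stable Kolmogorov cascade at every Reynolds number in the GOY shell model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the GOY shell model with shell ratio 2 and ordinary viscosity, driven on its first two shells. We prove that there is an absolute constant $\epsilon_0>0$ such that, for every backward transfer parameter $\epsilon\in[0,\epsilon_0]$ and every viscosity, the model has a stable fixed point with Kolmogorov scaling. All its amplitude and phase eigenvalues lie in a sector $\mathrm{Re}\,\sigma\le-c(1+|\sigma|)$ that depends neither on the viscosity nor on the number of shells. The same holds for a suitable constant force with drag on the forced shells. In that case, at $\epsilon=0$, the fixed point attracts every solution.

## Introduction

The Gledzer–Ohkitani–Yamada (GOY) model [1] mimics the turbulent energy cascade with one complex velocity per octave. Its symmetries leave one free coefficient, $\epsilon$. Biferale, Lambert, Lima and Paladin [2] found numerically that the cascade is a stable Kolmogorov fixed point for $\epsilon<0.3843$, and that it then becomes chaotic by the Ruelle–Takens route. Their thresholds refer to one viscosity.

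The dependence on viscosity is delicate. Schörghofer, Kadanoff and Lohse [3] found that the viscous range imposes a period-three pattern on the whole inertial range, and that the threshold oscillates with $\log\nu$. Kadanoff, Lohse and Schörghofer [4] gave numerical and heuristic evidence that, with forcing on the first shell, the threshold tends to $1-2^{-2/3}$ as $\nu\to0$. This value had been suggested by an argument about the second invariant [5]. Mailybaev [6] observed stable cascades in simulations of the real model.

On the rigorous side, Constantin, Levant and Titi [7] studied the stability of single-shell states of the related Sabra model. Cheskidov and Friedlander [8] proved that the fixed point of the dyadic model is a global attractor. Their use of a monotone steady state in an energy estimate is the closest precedent for our method, but it needs a preservation of positivity that the GOY model lacks. We know of no proof that a viscous GOY cascade is stable at large Reynolds number.

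Here we prove that a stable regime exists, uniformly over all Reynolds numbers. There are two difficulties. The fixed point is not explicit, and its oscillations are not small. Also, the viscous damping of the large scales is of order $\nu$, while the destabilizing terms are of order $\epsilon$, so a plain energy estimate cannot be uniform in $\nu$.

Section 1 states the results. Section 2 gives the static estimates and section 3 the stability proof. Section 4 treats constant forces. The appendix constructs the fixed point by continuation.

## 1. The model and the results

Put $k_n=2^n$ and $\delta=1-\epsilon$. With $u_n=iU_n$, the model of [2] reads

$$\Big(\frac d{dt}+\nu k_n^2\Big)U_n=-k_n\bar U_{n+1}\bar U_{n+2}+\epsilon k_{n-1}\bar U_{n-1}\bar U_{n+1}+\delta k_{n-2}\bar U_{n-2}\bar U_{n-1}+F_n \tag{1.1}$$

for $1\le n\le N$, with $U_n=0$ otherwise. We assume throughout that the viscous scale is resolved:

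$$N\ge7,\qquad k_N\ge64\,\nu^{-3/4}. \tag{1.2}$$

We drive the first two shells:

$$F_n=P_n/U_n,\qquad P_1=1,\quad P_2=\delta,\quad P_n=F_n=0\ \ (n\ge3). \tag{1.3}$$

On real velocities this is the familiar forcing at constant power, used for instance in [9]. Off the real axis it differs from the usual $P_n/\bar U_n$ by pulling the two forced phases back to zero. Any other power can be reached by rescaling, so $1/\nu$ is the Reynolds number.

On real velocities the ratio $P_2/P_1$ injects none of the second invariant $\sum(-\delta)^{-n}|U_n|^2$. This removes the infrared oscillation of the triple products, as the modified boundary coefficients do in section 4 of [2].

**Theorem 1.** *There are absolute constants $\epsilon_0,c,C>0$ such that, for all $0\le\epsilon\le\epsilon_0$, $\nu>0$ and $N$ obeying (1.2), the system (1.1), (1.3) has a positive fixed point $V$ with the following properties.*

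*(i) $V_n\le Ck_n^{-1/3}$ for all $n$, and $V_n\ge ck_n^{-1/3}$ for $k_n\le c\nu^{-3/4}$. The dissipation rate is $\nu\sum k_n^2V_n^2=2-\epsilon$.*

*(ii) All $2N$ eigenvalues of the linearization at $V$ satisfy*

$$\mathrm{Re}\,\sigma\le-c(1+|\sigma|). \tag{1.4}$$

By the principle of linearized stability, $V$ attracts nearby solutions at an exponential rate bounded below independently of $\nu$ and $N$.

The same $V$ is a fixed point under a constant force with linear drag on the first two shells:

$$F_n=(1+\gamma)\frac{P_n}{V_n}-\gamma\frac{P_n}{V_n^2}\,U_n,\qquad\gamma\in\{0,1\}. \tag{1.5}$$

The coefficients $P_n/V_n$ and $P_n/V_n^2$, $n=1,2$, depend on $\nu$, but stay bounded above and below as $\nu\to0$.

**Theorem 2.** *Take the same parameters and the force (1.5).*

*(i) For $\gamma=1$, all eigenvalues satisfy (1.4). If also $\epsilon=0$, every complex solution obeys*

$$|U(t)-V|\le e^{-2\nu t}\,|U(0)-V|$$

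*in the Euclidean norm.*

*(ii) For $\gamma=0$, a pure constant force, and $\nu\le c$, every eigenvalue with $|\sigma|\ge C$ satisfies (1.4).*

From now on $\epsilon\le10^{-4}$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants only.

## 2. Static properties

For a positive fixed point define

$$w_n=V_n^2,\qquad d_n=\nu k_n^2V_n^2,\qquad T_n=k_nV_nV_{n+1}V_{n+2}\qquad(1\le n\le N).$$

Thus $T_{N-1}=T_N=0$. Put $T_{-1}=T_0=1$, which accounts for the forcing, and let $g_n=T_{n-1}-T_n$. Multiplying the static equations by $V_n$ gives

$$d_n=\delta T_{n-2}+\epsilon T_{n-1}-T_n=g_n+\delta g_{n-1},\qquad g_0=0. \tag{2.1}$$

Summing gives $\sum d_n=2-\epsilon$. The definitions also give

$$d_nd_{n+1}d_{n+2}=64\,\nu^3\,16^n\,T_n^2\qquad(1\le n\le N-2). \tag{2.2}$$

Call the fixed point *monotone* if all $g_n\ge0$. In this section we assume monotonicity and show that it is then strict. This is what allows it to be continued in $\nu$.

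As in [2], we work with ratios:

$$p_n=\frac{T_{n+1}}{T_n},\qquad s_n=\frac{T_{n+2}}{T_n},\qquad o_n=\frac1{s_n}-1 .$$

By (2.1), $d_n=\theta_n(T_{n-2}-T_n)$ with $\delta\le\theta_n\le1$. In particular $d_n\le T_{n-2}\le1$. For $1\le n\le N-3$, (2.2) gives

$$d_{n+3}=16p_n^2\,d_n. \tag{2.3}$$

This can be rewritten in either of the forms

$$1-s_{n+1}=c_np_no_{n-2},\qquad d_n=\theta_{n+3}\,T_n\,\frac{1-s_{n+1}}{16p_n}, \tag{2.4}$$

where $c_n=16\theta_n/\theta_{n+3}$ lies between $b:=15.99$ and $16.01$.

Let $M\ge-1$ be the first index with $s_M\le4/5$, that is, $o_M\ge1/4$. It marks the end of the inertial range.

We have $M\le N-8$. Otherwise $s_{n-2}>4/5$ at $n=N-6$, and then

$$d_nd_{n+1}d_{n+2}\le T_{n-2}T_{n-1}T_n\le\tfrac{25}{16}T_n^2,$$

which contradicts (2.2) and (1.2).

**Lemma 1.** *A monotone fixed point has $g_n>0$ for $1\le n\le N-1$.*

*Proof.* **The viscous range.** By (2.4), $p_n\le1/(b\,o_{n-2})$. Also $o_{n-1}\ge1/p_n-1$. Starting from $o_M\ge1/4$, these give by induction

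$$p_{M+2}\le0.251,\qquad p_n\le0.021\quad(n\ge M+3). \tag{2.5}$$

Hence $s_{M+2}\le0.006$, and $s_n\le4/5$ for all $n\ge M$.

**The inertial range.** For $n\le M$ we have $p_n>4/5$, by the choice of $M$. So (2.4) gives

$$o_{n-2}\le0.08\,(1-s_{n+1})\le0.08\,o_{n+1}\qquad(1\le n\le M). \tag{2.6}$$

In particular $o_j\le0.016$ for $j\le M-4$.

**The crossover.** Let $\rho_n=d_n/d_{n-1}$ for $n\ge2$. We claim that

$$\rho_n\ge1.07\qquad\text{for } n\in\{M-1,M,M+1\},\ n\ge2. \tag{2.7}$$

We may assume $M\ge1$. From (2.4),

$$\rho_n\ge\delta\,\frac{p_{n-1}^2}{p_n}\,\frac{1-s_{n+1}}{1-s_n},\qquad p_{n-1}\ge s_{n-2}\ge\frac{bp_n}{1+bp_n}.$$

Thus $p_{n-1}^2/p_n\ge h(p_n)$, where $h(p)=b^2p/(1+bp)^2$. The function $h$ decreases for $p\ge1/b$, with $h(1)>0.885$ and $h(3/4)>1.135$.

Write $x=p_{M+1}$. Since $o_{M-1}<1/4$, (2.4) gives $x>4\cdot0.994/16.01>0.248$.

*Case $n=M-1$.* We have $1/(1-s_{M-1})\ge1+bx$ and $1-s_M\ge\max(1/5,\,1-x)$. Considering $x\le1/2$ and $x\ge1/2$ separately gives $(1-s_M)(1+bx)\ge1.79$. Hence $\rho_{M-1}>1.5$.

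*Case $n=M$.* Put $t=1/(1-s_M)$. Since $s_M=p_Mx>0.198$, we have $t\in[1.24,5]$. Also $s_{M+1}\le p_{M+2}\le(t-1)/b$. Therefore

$$\frac{1-s_{M+1}}{1-s_M}\ge t\Big(1-\frac{t-1}b\Big)\ge1.22,$$

by concavity and the values at the two endpoints. Hence $\rho_M\ge\delta\cdot0.885\cdot1.22>1.07$.

*Case $n=M+1$.* If $x\le3/4$, then $\rho_{M+1}\ge0.994\,\delta\,h(3/4)>1.1$.

If $x>3/4$, then $p_M\ge0.923$. Put $z=1-p_Mx$, so that $o_M=z/(p_Mx)$ and $x\le1.084(1-z)$. By (2.4) and (2.5),

$$x\,s_{M+1}=x^2p_{M+2}\ge\frac{0.979\,x^3p_M}{16.01\,z}\ge\frac{0.0238}{z}.$$

The inequality of arithmetic and geometric means now gives

$$x(1-s_{M+1})\le1.084-2\sqrt{1.084\cdot0.0238}<0.763 .$$

So $\rho_{M+1}\ge0.994\,\delta\,(0.923)^2/0.763>1.1$. This proves (2.7).

**Conclusion.** By (2.3), $\rho_n\ge p_{n-1}^2\,\rho_{n+3}$. For $2\le n\le M-2$, iterate this until an index in (2.7) is reached. Each factor has the form $p_j^2\ge e^{-2o_{j-1}}$ with $j-1\le M-4$, and successive indices differ by three. By (2.6) their product is at least

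$$\exp(-2\cdot0.016/0.92)>0.965.$$

Thus $\rho_n>1$ for $2\le n\le M+1$. For these $n$ we get $g_n\ge d_n-d_{n-1}>0$. Also $g_1=d_1>0$.

Next, $p_{M+1}<1$, since otherwise $p_M=s_M\le4/5$. So $g_{M+2}>0$. The remaining indices are covered by (2.5). ∎

Put $q=2^{2/3}$.

**Lemma 2.** *A monotone fixed point has the following properties.*

*(a) $T_n\asymp1$ for $n\le M+1$.*

*(b) $d_n\gtrsim T_{n-2}$ for $n\ge\max(1,M-1)$.*

*(c) If $M\ge1$, then $\nu\asymp k_M^{-4/3}$, and for $1\le n\le M$*

$$d_n\asymp(k_n/k_M)^{4/3},\qquad w_n\asymp q^{-n}.$$

*If $M\le0$, then $\nu\gtrsim1$.*

*Proof.* We have $T_{n+2}=T_n/(1+o_n)$, and $\sum_{n<M}o_n\lesssim1$ by (2.6). This gives (a).

For $n\ge M+2$ we have $d_n\ge\delta T_{n-2}/5$. For $|n-M|\le1$, (2.4) gives $d_n\ge\delta T_n/80\gtrsim1$. This gives (b).

Let $M\ge1$. Iterate (2.3) from $n$ up to one of $M-1,M,M+1$. Any product of distinct $p_j$ with $j\le M$ is comparable to 1, by (a). This gives the estimate of $d_n$. Equation (2.2) at $n=M$ gives the estimate of $\nu$, and then $w_n=d_n/(\nu k_n^2)$ gives that of $w_n$.

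If $M\le0$, then (2.2) and (b) give $\nu^3T_1^2\gtrsim T_1$, so $\nu\gtrsim1$. ∎

For $n>M$ we have $w_n\le1/(\nu k_n^2)\lesssim q^{-n}$. Every monotone fixed point therefore satisfies Theorem 1(i).

## 3. Stability of the fixed point

Write $U_n=V_n(1+a_n)$. As in [3,4], the linearization splits into an amplitude sector ($\eta=1$) and a phase sector ($\eta=-1$). The eigenvalue equation is

$$(\sigma w_n+d_n+\gamma P_n)\,a_n+\eta\,(Ka)_n=0,\qquad0\ne a\in\mathbb C^N, \tag{3.1}$$

where

$$(Ka)_n=T_n(a_{n+1}+a_{n+2})-\epsilon T_{n-1}(a_{n-1}+a_{n+1})-\delta T_{n-2}(a_{n-2}+a_{n-1}).$$

In $K$, terms containing $T_0$ or $T_{-1}$ are omitted. The force (1.3) has the same linearization as (1.5) with $\gamma=1$.

We use the quantities

$$\|a\|^2=\sum w_n|a_n|^2,\qquad D=\sum d_n|a_n|^2,\qquad \mu_n=\max_{\max(n,1)\le j\le M+2}|a_j|,\qquad\mu=\mu_1 .$$

**Proposition 3.** *There are absolute constants $\epsilon_0,c_0>0$ such that, for $\epsilon\le\epsilon_0$, any monotone fixed point and any solution of (3.1),*

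$$\mathrm{Re}\,\sigma\,\|a\|^2+c_0(D+\mu^2)\le(1-\gamma)|a_1a_2|, \tag{3.2}$$

$$(1+|\sigma|)\,\|a\|^2\lesssim D+\mu^2. \tag{3.3}$$

For $\gamma=1$ these two inequalities give (1.4). The idea of the proof is that an eigenvector extends from its own scale to the viscous scale, where $D$ controls it. Empty sums below are zero.

**Step 1: the energy identity.** Write $z\cdot z'=\mathrm{Re}(\bar zz')$. The triad $(n,n+1,n+2)$ contributes

$$T_n\,(\delta\,a_n\cdot a_{n+1}+\epsilon\,a_n\cdot a_{n+2}-a_{n+1}\cdot a_{n+2})$$

to $\sum a_n\cdot(Ka)_n$. Hence

$$\sum a_n\cdot(Ka)_n=a_1\cdot a_2-\sum g_n\,a_n\cdot a_{n+1}+\epsilon R, \tag{3.4}$$

where $R=\sum_{n\ge1}T_n\,a_n\cdot(a_{n+2}-a_{n+1})$.

By (2.1), $D=\sum g_n(|a_n|^2+\delta|a_{n+1}|^2)$. Since $g_n\ge0$, the middle sum in (3.4) is at most $D/(2\sqrt\delta)$ in modulus. Also $|a_1|^2+\delta|a_2|^2\ge|a_1a_2|$. Pairing (3.1) with $a$ therefore gives

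$$\mathrm{Re}\,\sigma\,\|a\|^2+\tfrac25D+\eta\,\epsilon R\le(1-\gamma)|a_1a_2|. \tag{3.5}$$

**Step 2: the viscous shells.** By Lemma 2(b), $T_n\lesssim\min(d_n,d_{n+1},d_{n+2})$ for $\max(1,M-1)\le n\le N-2$. Consequently

$$\mu_{M-1}^2\lesssim D,\qquad\sum_{n\ge\max(1,M-1)}T_n\big(|a_n|^2+|a_{n+1}|^2+|a_{n+2}|^2\big)\lesssim D. \tag{3.6}$$

For $n>M$, Lemma 2 also gives $w_n+P_n\lesssim d_n$. Multiplying (3.1) by $\bar a_n$ and taking moduli, we obtain

$$(1+|\sigma|)\sum_{n>M}w_n|a_n|^2\lesssim D. \tag{3.7}$$

**Step 3: the slow shells.** By Lemma 2(c), there is an absolute $\Lambda$ such that $|\sigma|q^{-n}\ge\Lambda$ implies $|\sigma|w_n\ge12$ for $1\le n\le M$. Let $m$ be the largest $n\in[1,M]$ with $|\sigma|q^{-n}\ge\Lambda$, and put $m=0$ if there is none.

Equation (3.1) gives

$$|\sigma|w_n|a_n|\le6\max_{|j-n|\le2}|a_j|. \tag{3.8}$$

For $n\le m$, each $|a_n|$ is thus at most half of this maximum. Iterating,

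$$\mu=\mu_{m+1},\qquad|a_n|\le2^{-(m-n)/2}\mu\quad(n\le m). \tag{3.9}$$

For $m<n\le M$ we have instead $|\sigma|w_n\lesssim q^{m-n}$. Together with (3.8) and (3.9), this gives

$$\sum_{n\le M}|\sigma|w_n|a_n|\lesssim\mu. \tag{3.10}$$

Now (3.3) follows from (3.7), (3.10) and $\sum w_n\lesssim1$.

**Step 4: the sign of $R$.** Define

$$\beta_n=a_{n+3}-a_n,\qquad B=\sum_{n=1}^{M-1}|\beta_n|^2,\qquad e_n=\beta_{n-1}+\delta\beta_{n-2}.$$

For $3\le n\le M$,

$$(Ka)_n-T_{n-2}e_n=-(g_n+g_{n-1})(a_{n+1}+a_{n+2})+\epsilon g_{n-1}(a_{n-1}+a_{n+1}).$$

Hence (3.1) and (3.10) give

$$|e_n|\lesssim|\sigma|w_n|a_n|+d_n\mu_{n-1},\qquad\sum_{n=3}^M|e_n|\lesssim\mu. \tag{3.11}$$

Let $R_j=\sum_{n=1}^{M-1}a_n\cdot a_{n+j}$ for $0\le j\le3$. For $n\le M$ we have $1-T_n\le\sum_{j\le n}d_j\lesssim(k_n/k_M)^{4/3}$, which has a bounded sum. With (3.6), this gives

$$R=R_2-R_1+O(\mu^2+D).$$

Expanding and shifting indices, we find

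$$B=2(R_0-R_3)+O(\mu^2),$$

$$\sum_{n=3}^Me_n\cdot(a_{n+1}-a_{n-1})=(1+\delta)(R_0+R_1-R_2-R_3)+O(\mu^2).$$

The last left-hand side is $O(\mu^2)$ by (3.11). Therefore

$$R=\tfrac12B+O(\mu^2+D). \tag{3.12}$$

**Step 5: from the viscous scale back to the large scales.** We claim that

$$\mu^2\lesssim D+\epsilon B. \tag{3.13}$$

For $M\le2$ this is (3.6), so let $M\ge3$. Put

$$X=(D+\epsilon B)^{1/2},\qquad S_n=\sum_{j=n+2}^M|e_j|,\qquad\chi_n=a_{n+1}+\delta a_n.$$

Since $\chi_n=\chi_{n+3}-e_{n+2}$, (3.6) gives $|\chi_n|\lesssim X+S_n$ for $n\le M+1$.

From $\beta_{n+1}=e_{n+2}-\delta\beta_n$ we get

$$|\beta_n|^2\le|\beta_{n+1}|^2+2\epsilon|\beta_n|^2+2|\beta_n||e_{n+2}|.$$

Summing shows that $Y_n=\max_{n\le j\le M-1}|\beta_j|$ satisfies

$$Y_n^2\le|\beta_{M-1}|^2+2\epsilon B+2Y_nS_n.$$

So $Y_n\lesssim X+S_n$.

Now use the identity

$$(1+\delta^3)a_n=\chi_{n+2}-\delta\chi_{n+1}+\delta^2\chi_n-\beta_n.$$

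With (3.11) it yields

$$\mu_n\lesssim X+\sum_{j=n+2}^M(|\sigma|w_j+d_j)\,\mu_{j-1}.$$

The coefficients with $j>m$ have a bounded sum. The discrete Gronwall inequality, applied downward in $n$, gives $\mu_{m+1}\lesssim X$. By (3.9), this is (3.13).

**Step 6: the amplitude sector.** For $\eta=1$, (3.5) and (3.12) give

$$\mathrm{Re}\,\sigma\,\|a\|^2+\tfrac25D+\tfrac12\epsilon B\le O\big(\epsilon(\mu^2+D)\big)+(1-\gamma)|a_1a_2|.$$

By (3.13), the error term is absorbed when $\epsilon$ is below an absolute constant. A second use of (3.13) gives (3.2).

**Step 7: the phase sector.** For $\eta=-1$ the term $\epsilon B$ has the wrong sign, so we must bound it. Put

$$\psi_n=a_n+a_{n+1}+a_{n+2},\qquad y_n=T_n\psi_n\quad(n\ge1),\qquad y_0=y_{-1}=0.$$

By (2.1), equation (3.1) becomes

$$\sigma w_na_n=y_n-\epsilon y_{n-1}-\delta y_{n-2}-(1+\gamma)P_na_n. \tag{3.14}$$

The viscous term has cancelled, as was noticed in the conservation identities of [4].

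With $H_n=y_n-y_{n-1}$, we have $H_n+\delta H_{n-1}=\sigma w_na_n$ for $n\ge3$, and $H_N=0$. Hence

$$|H_n|\le\sum_{j>n}\delta^{\,n-j}|\sigma|w_j|a_j|\qquad(n\ge2).$$

Take $\max(m+1,2)\le n\le M$, so that $|\sigma|\lesssim q^m$. For $j\le M$ we use $w_j|a_j|\lesssim q^{-j}\mu$. For $j>M$ we use

$$w_j|a_j|\le\frac{D^{1/2}}{\nu k_j^2}\lesssim q^{-M}4^{M-j}D^{1/2}.$$

Since $\delta q>3/2$, the geometric sums give

$$|H_n|\lesssim q^{m-n}(\mu+D^{1/2}).$$

(Their convergence needs $\delta q>1$, which is the condition $\epsilon<1-2^{-2/3}$ of [4,5].)

Finally, $H_n=T_{n-1}\beta_{n-1}-g_n\psi_n$. Therefore

$$|\beta_{n-1}|\lesssim q^{m-n}(\mu+D^{1/2})+d_n\mu.$$

The remaining $\beta_{n-1}$, with $n\le m$, are bounded by (3.9). Summing squares gives $B\lesssim\mu^2+D$.

For small $\epsilon$, (3.13) now gives $\mu^2\lesssim D$. Then (3.12) gives $R=O(D)$, and (3.5) implies (3.2). This proves Proposition 3. ∎

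The appendix shows that a monotone fixed point exists, which completes the proof of Theorem 1.

**Remark.** Equation (3.14) holds for any positive fixed point and any $0\le\epsilon<1$. Suppose $\sigma=0$. The equations for $n=N,\dots,3$ force $y=0$. Those for $n=1,2$ then force $a_1=a_2=0$, and so $a=0$. A phase eigenvalue can thus reach the imaginary axis only as part of a pair $\pm i\omega$ with $\omega\ne0$. This agrees with the Hopf bifurcations seen in [2,3].

## 4. The model with a constant force

We now prove Theorem 2. The spectral statement in (i) is Proposition 3 with $\gamma=1$.

For global attraction, take $\epsilon=0$ and $\gamma=1$. The substitution $U_n=V_n(1+a_n)$ gives exactly

$$w_n\dot a_n+(d_n+P_n)a_n=-(K\bar a)_n-T_n\bar a_{n+1}\bar a_{n+2}+T_{n-2}\bar a_{n-2}\bar a_{n-1},$$

with the last term omitted for $n\le2$. Multiply by $\bar a_n$, sum, and take the real part. The cubic terms cancel triad by triad.

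Apply (3.4) separately to the real and imaginary parts of $a$. This gives

$$\Big|\mathrm{Re}\sum\bar a_n(K\bar a)_n\Big|\le\tfrac12\big(D+|a_1|^2+|a_2|^2\big).$$

Hence

$$\frac d{dt}|U-V|^2\le-D=-\nu\sum k_n^2|U_n-V_n|^2\le-4\nu\,|U-V|^2,$$

which proves (i). In particular, every solution tends to Kolmogorov scaling and to the dissipation rate 2, however small $\nu$ is.

For (ii), Lemma 2(c) gives $M\ge2$ and $w_1,w_2\asymp1$ when $\nu$ is small. Then (3.8) gives $|a_1a_2|\lesssim\mu^2/|\sigma|^2$. When $|\sigma|$ exceeds an absolute constant, the right side of (3.2) is absorbed, and (3.3) gives (1.4). ∎

## 5. Conclusions

The stable Kolmogorov regime observed in [2] is not only a finite Reynolds number effect. For the forcing (1.3) it persists at every viscosity, on a fixed interval of $\epsilon$, with a uniform spectral gap. The proof treats the full viscous range and does not assume that the period-three oscillation is small.

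The result has three limits.

- We have not computed $\epsilon_0$. It is far below the observed threshold, and we prove nothing about the later stages of the route to chaos.
- Our forcing differs from the constant force on the fourth shell used in [2]. For a constant force on two shells without drag, we exclude unstable eigenvalues only outside a fixed disc.
- For $\epsilon>0$, we do not claim that the basin of attraction has a size independent of $\nu$.

## Appendix

We construct a monotone fixed point by continuation, a rigorous counterpart, in the parameter $\nu$, of the numerical procedure in [2]. Fix $N\ge7$ and $\epsilon\le\epsilon_0$. Let $I$ be the half-line of viscosities allowed by (1.2). Let $J\subset I$ be the set of those for which (1.1), (1.3) has a positive monotone fixed point.

**$J$ is not empty.** Put $z=\nu^{-3/2}$ and $V_n=\nu^{-1/2}z^{m_n}W_n$, where

$$m_1=m_2=0,\qquad m_n=m_{n-1}+m_{n-2}+1.$$

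The static equations become polynomial in $(z,W)$:

$$k_n^2W_n^2=P_n+O(z)\quad(n=1,2),$$

$$k_n^2W_n=\delta k_{n-2}W_{n-2}W_{n-1}+O(z)\quad(n\ge3).$$

Here the error terms may depend on $N$. At $z=0$ the system is triangular and has a nondegenerate positive solution, which persists for small $z$. For $1\le n\le N-2$, $T_n$ is then of exact order $z^{2m_{n+2}}$. These exponents are positive and strictly increasing, so the solution is monotone.

**$J$ is open in $I$.** By Proposition 3, zero is not an amplitude eigenvalue. The implicit function theorem continues the fixed point to nearby $\nu$. It stays positive, and by Lemma 1 it stays monotone.

**$J$ is closed in $I$.** Since $d_n\le1$, a sequence of monotone fixed points with converging viscosities has a subsequential limit $V\ge0$. This limit satisfies (2.1), and all its $g_n$ are nonnegative. The equations

$$d_1+T_1=1,\qquad d_2+T_2=\epsilon T_1+\delta$$

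show that $V_1,V_2>0$. So $V$ also solves the static form of (1.1).

Suppose that $n\ge3$ is the first index with $V_n=0$. Then $T_{n-2}=0$, so by monotonicity all later $T_j$ vanish. By (2.1), $V_j=0$ for all $j\ge n$. The $n$-th equation of (1.1) then reads $0=\delta k_{n-2}V_{n-2}V_{n-1}$, a contradiction. Thus $V$ is positive.

Since $I$ is connected, $J=I$. ∎

## References

[1] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973); M. Yamada and K. Ohkitani, J. Phys. Soc. Japan **56**, 4210 (1987).

[2] L. Biferale, A. Lambert, R. Lima and G. Paladin, Physica D **80**, 105 (1995); arXiv:chao-dyn/9402005.

[3] N. Schörghofer, L. Kadanoff and D. Lohse, Physica D **88**, 40 (1995); arXiv:chao-dyn/9502014.

[4] L. Kadanoff, D. Lohse and N. Schörghofer, Physica D **100**, 165 (1997); arXiv:chao-dyn/9603011.

[5] L. Biferale and R. M. Kerr, Phys. Rev. E **52**, 6113 (1995); arXiv:chao-dyn/9508007.

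[6] A. A. Mailybaev, *Spontaneous stochasticity of velocity in turbulence models*, arXiv:1504.00575.

[7] P. Constantin, B. Levant and E. S. Titi, *Sharp lower bounds for the dimension of the global attractor of the Sabra shell model of turbulence*, arXiv:physics/0611004.

[8] A. Cheskidov and S. Friedlander, *The vanishing viscosity limit for a dyadic model*, arXiv:0810.3718.

[9] P. D. Ditlevsen, *Cascades of energy and helicity in the GOY shell model of turbulence*, arXiv:chao-dyn/9811009.
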